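\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sign}{\operatorname{sign}}

\title{\large A SHORT PROOF OF BOULEAU'S DENSITY FORMULAE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} In an error structure, Bouleau expressed the density of a real random variable $X$ as an expectation involving $\Gamma[X]$ and $A[X]$, or as an increasing limit of such expectations when no integrability of $1/\Gamma[X]$ is assumed. We give a short proof of this theorem under its original hypotheses. The definition of the generator is applied once, to a bounded test variable, and the rest is elementary integration theory. The formulae for conditional expectations follow, without the assumption that $1/\Gamma[X]$ is bounded.

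\bigskip
\noindent{1. INTRODUCTION}
\bigskip

A density written as an expectation can be simulated without a smoothing kernel. The main theorem of Bouleau's article [4, prop.~4], announced in [3], provides such an expression for any local Dirichlet form with a square field operator. We prove it here directly from the definitions.

Let $(\Omega,{\cal A},\PP,\DD,\Gamma)$ be an error structure (cf [2], [5]). Thus $\DD$ is a dense subspace of $L^2(\PP)$ containing the constants, $\Gamma:\DD\times\DD\to L^1(\PP)$ is bilinear, symmetric and positive, the form ${\cal E}[u,v]=\frac12\EE\Gamma[u,v]$ is closed, and the chain rule holds: if $u\in\DD^m$, $v\in\DD$ and $\Phi:\RR^m\to\RR$ is ${\cal C}^1$ and Lipschitz, then
\begin{equation}\label{chain}
\Phi(u)\in\DD,\qquad \Gamma[v,\Phi(u)]=\sum_i\Phi'_i(u)\,\Gamma[v,u_i].
\end{equation}
We write $\Gamma[u]$ for $\Gamma[u,u]$. By modifying $\Phi$ off the range of $u$, we may apply (\ref{chain}) to products of bounded variables (the Leibniz rule), and to the functions $1/(\varepsilon+t)$ and $t/(1+\varepsilon t)$, $\varepsilon>0$, of a nonnegative variable.

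Throughout, $X$ is a real random variable in the domain ${\cal D}A$ of the generator. By definition this means that $X\in\DD$, $A[X]\in L^2$ and
\begin{equation}\label{gen}
\EE\big[\Gamma[X,Z]+2ZA[X]\big]=0\qquad\forall Z\in\DD.
\end{equation}
The proof rests on (\ref{chain}) and (\ref{gen}) alone. In particular it calls on no criterion for the existence of densities. Two elementary cases of the structures considered in [4] will illustrate the two parts of the theorem.

\bigskip
\noindent{\bf Example 1.} Wiener space.

\medskip
For the Ornstein--Uhlenbeck structure and $X=B_1$, one has $\Gamma[X]=1$ and $A[X]=-X/2$.

\bigskip
\noindent{\bf Example 2.} Monte Carlo space.

\medskip
On $([0,1],dx)$ take the closure of $\Gamma[u]=g\,u'^2$, $u\in{\cal C}^1([0,1])$, where $g(x)=x^2(1-x)^2$. For $X(x)=x$, one has $\Gamma[X]=g$ and $A[X]=g'/2$. Here $1/\Gamma[X]$ is not integrable.

\bigskip
\noindent{2. THE DENSITY}
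\bigskip

Put $\gamma=\Gamma[X]$. For each $\varepsilon\geq0$ such that $\frac1{\varepsilon+\gamma}\in\DD$, define
$$
W_\varepsilon=\Gamma\Big[X,\frac1{\varepsilon+\gamma}\Big]+\frac{2A[X]}{\varepsilon+\gamma},
\qquad
f_\varepsilon(x)=\frac12\,\EE\big[\sign(x-X)\,W_\varepsilon\big],
$$
with $\sign(0)=0$. Both terms of $W_\varepsilon$ are integrable, the second as a product of two elements of $L^2$. Hence $f_\varepsilon$ is a bounded Borel function.

\bigskip
\noindent{\bf Proposition 1} (Bouleau). {\it Let $X\in{\cal D}A$ satisfy $\gamma\in\DD$ and $\gamma>0$ a.s.

a) As $\varepsilon\downarrow0$, $f_\varepsilon(x)$ increases for every $x$, and the limit $f:\RR\to[0,\infty]$ is a lower semicontinuous density of $X$.

b) If moreover $1/\gamma\in\DD$, then $f$ is absolutely continuous and, for every $x$,}
$$
f(x)=f_0(x)=\frac12\,\EE\Big[\sign(x-X)\Big(\Gamma\Big[X,\frac1{\Gamma[X]}\Big]+\frac{2A[X]}{\Gamma[X]}\Big)\Big].
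$$

\noindent{\bf Proof.} {\it a)} Let $\varepsilon>0$ and $K_\varepsilon=\gamma/(\varepsilon+\gamma)$. For $\psi$ continuous with compact support, the function $\varphi(y)=\frac12\int\sign(x-y)\psi(x)\,dx$ is bounded and $\varphi'=-\psi$. By (\ref{chain}), $Z=\varphi(X)/(\varepsilon+\gamma)$ belongs to $\DD$ and
$$
\Gamma[X,Z]+2ZA[X]=\varphi(X)W_\varepsilon-\psi(X)K_\varepsilon .
$$
Fubini's theorem and (\ref{gen}) therefore give
\begin{equation}\label{key}
\int\psi(x)f_\varepsilon(x)\,dx=\EE[\varphi(X)W_\varepsilon]=\EE[\psi(X)K_\varepsilon],
\end{equation}
that is, $f_\varepsilon(x)\,dx$ is the image by $X$ of the measure $K_\varepsilon\cdot\PP$.

Since $K_\varepsilon>0$ a.s., it follows that $\PP(X=x)=0$ for every $x$, so $f_\varepsilon$ is continuous by dominated convergence. Since $K_\varepsilon\uparrow1$ as $\varepsilon\downarrow0$, the positive measures $f_\varepsilon(x)\,dx$ increase to the law of $X$. Their densities, being continuous, are thus nonnegative and increase at every point. The supremum $f$ is lower semicontinuous, and it is a density of $X$ by monotone convergence.

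{\it b)} Applying (\ref{chain}) to the function $t/(1+\varepsilon t)$ of the variable $1/\gamma$, we get
$$
W_\varepsilon=K_\varepsilon^2\,\Gamma\Big[X,\frac1\gamma\Big]+K_\varepsilon\,\frac{2A[X]}{\gamma}.
$$
So $W_\varepsilon\to W_0$ in $L^1$ by dominated convergence, $f_\varepsilon\to f_0$ uniformly, and $f=f_0$. Finally, as $X$ has the density $f$, for $a<b$ we have
\begin{equation}\label{ac}
f_0(b)-f_0(a)=\EE\big[W_0\,1_{\{a<X<b\}}\big]=\int_a^b\EE[W_0|X=x]\,f(x)\,dx .
\end{equation}
The last integrand is in $L^1(\RR)$, so $f_0$ is absolutely continuous.\hfill$\diamond$

\bigskip
In example 1, $W_0=-X$ and part b) gives the Gaussian density in the form $\EE[X1_{\{X>x\}}]$. In example 2, $W_\varepsilon=(g/(\varepsilon+g))'$, so that $f_\varepsilon=1_{[0,1]}\,g/(\varepsilon+g)$ increases to $1_{]0,1[}$, whereas $W_\varepsilon\to0$ a.s. Thus in part a) the density may be discontinuous, and the limit cannot in general be taken under the expectation.

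\bigskip
\noindent{\bf Remark 1.} The hypothesis $\gamma\in\DD$ served only to ensure that $1/(\varepsilon+\gamma)\in\DD$ for $\varepsilon>0$. This also follows from $1/\gamma\in\DD$, so the hypothesis may be dropped in b).

\bigskip
\noindent{\bf Remark 2.} For simulation under the hypotheses of a), relation (\ref{key}) gives the exact bias $\int|f-f_\varepsilon|\,dx=\EE[\varepsilon/(\varepsilon+\gamma)]$. The positivity of $\Gamma$ implies $\Gamma[X,u]^2\leq\gamma\,\Gamma[u]$, whence
$$
|W_\varepsilon|\leq\varepsilon^{-3/2}\,\Gamma[\gamma]^{1/2}+2\varepsilon^{-1}|A[X]|\in L^2 .
$$
For fixed $\varepsilon>0$, the mean of $N$ independent drawings therefore estimates $f_\varepsilon(x)$ with an $L^2$ error at most $\|W_\varepsilon\|_2/(2\sqrt N)$. In case b) the same bound holds for $\varepsilon=0$ whenever $W_0\in L^2$.

\bigskip
\noindent{3. CONDITIONAL EXPECTATIONS}
\bigskip

The same computation yields [4, prop.~5]. For $G\in\DD\cap L^\infty$ put
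$$
W^G_\varepsilon=GW_\varepsilon+\frac{\Gamma[X,G]}{\varepsilon+\gamma},
\qquad
f^G_\varepsilon(x)=\frac12\,\EE\big[\sign(x-X)\,W^G_\varepsilon\big].
$$
When $1/(\varepsilon+\gamma)$ is bounded, the Leibniz rule shows that $W^G_\varepsilon$ is Bouleau's weight $\Gamma[X,\frac G{\varepsilon+\gamma}]+\frac{2GA[X]}{\varepsilon+\gamma}$. This boundedness is automatic for $\varepsilon>0$. For $\varepsilon=0$ it is assumed in [4], but we shall not need it.

\bigskip
\noindent{\bf Proposition 2.} {\it a) In the situation of proposition 1 a),
$$
f(x)\,\EE[G|X=x]=\lim_{\varepsilon\downarrow0}f^G_\varepsilon(x)\qquad dx\mbox{-a.e.}
$$
If $G\geq0$, the limit exists everywhere in $[0,\infty]$ and is lower semicontinuous.

b) In the situation of proposition 1 b), the limit is uniform and equals $f^G_0$, which is absolutely continuous.}

\bigskip
\noindent{\bf Proof.} {\it a)} With $GZ$ in place of $Z$, relation (\ref{key}) becomes
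$$
\int\psi(x)f^G_\varepsilon(x)\,dx=\EE[\psi(X)\,GK_\varepsilon].
$$
The functions $f^G_\varepsilon$ are continuous because the law of $X$ has no atom. If $G\geq0$, they increase as before to a lower semicontinuous density of the image of $G\cdot\PP$ by $X$, and this image is $f(x)\EE[G|X=x]\,dx$. The limit being finite a.e., the general case follows by linearity from $G=(G+\|G\|_\infty)-\|G\|_\infty$.

{\it b)} We know that $W_\varepsilon\to W_0$ in $L^1$, and
$$
\frac{|\Gamma[X,G]|}{\varepsilon+\gamma}\leq\Big(\frac{\Gamma[G]}{\gamma}\Big)^{1/2}\leq\frac12\Big(\Gamma[G]+\frac1\gamma\Big)\in L^1 .
$$
Hence $W^G_\varepsilon\to W^G_0$ in $L^1$ and $f^G_\varepsilon\to f^G_0$ uniformly. Relation (\ref{ac}) holds with $f^G_0$, $W^G_0$ in place of $f_0$, $W_0$, and gives the absolute continuity.\hfill$\diamond$

\bigskip
Taking $Z=G/(\varepsilon+\gamma)$ in (\ref{gen}) shows that $\EE W^G_\varepsilon=0$ for $\varepsilon>0$, hence also for $\varepsilon=0$ in case b). A deterministic control $c(x)$ may thus be subtracted from $\sign(x-X)$ to reduce the variance, as in [8] and [4].

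\bigskip
\noindent{\bf Comment.} The formulae, the regularization by $\varepsilon+\Gamma[X]$ and the monotone passage to the limit are due to Bouleau. His proof [4], the only one of the full statement known to us, has four stages. It starts from the second order chain rule for the generator, which gives $A[\varphi(X)]$. It then conditions on $X$ and differentiates a measure in the sense of distributions, to obtain first a density and next a continuous version of each weighted density. It identifies that version by means of the approximate identity derived from $\sqrt{\lambda^2+(y-x)^2}$, $\lambda\to0$. Lastly it repeats these steps for b). Here the single identity (\ref{key}) replaces the first three stages, since it shows at once that the explicit function $f_\varepsilon$ is the weighted density, and b) is a corollary of a).

Combining integration by parts with Fubini's theorem is a classical idea of Malliavin calculus, and we borrow it from Nualart [9, prop.~2.1.1]. See also Da Prato, Lunardi and Tubaro [7, \S3] for weighted laws, and Dang and Hu [6, \S2] for diffusion generators. Those results are of type b). They integrate by parts with the unbounded factor $1/\Gamma[X]$, a step which (\ref{chain}) does not cover and which they secure by additional hypotheses: a square integrable Skorokhod integral in [9], smoothness and $1/\Gamma[X]\in L^4$ in [6]. Our simplification requires no new tool. It consists in using their device only with the bounded factor $1/(\varepsilon+\Gamma[X])$, for which the definitions suffice, and letting $\varepsilon$ tend to $0$ in the finished formula. On the Wiener space, lower semicontinuity of densities has also been obtained in any dimension by Bally and Caramellino [1].

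\bigskip
\begin{center}{\small REFERENCES}\end{center}

\noindent[1] {\sc Bally V., Caramellino L.} ``On the distances between probability density functions'', {\it Electron. J. Probab.} 19, no.~110, 1--33 (2014).

\noindent[2] {\sc Bouleau N.} {\it Error Calculus for Finance and Physics: the Language of Dirichlet Forms}, De Gruyter, 2003.

\noindent[3] {\sc Bouleau N.} ``Improving Monte Carlo simulations by Dirichlet forms'', {\it C. R. Acad. Sci. Paris} Ser.~I 341, 303--306 (2005).

\noindent[4] {\sc Bouleau N.} ``Dirichlet forms in simulation'', arXiv:math/0610486 (2006).

\noindent[5] {\sc Bouleau N., Hirsch F.} {\it Dirichlet Forms and Analysis on Wiener Space}, De Gruyter, 1991.

\noindent[6] {\sc Dang T., Hu Y.} ``Density convergence on Markov diffusion chaos via Stein's method'', arXiv:2509.18045 (2025).

\noindent[7] {\sc Da Prato G., Lunardi A., Tubaro L.} ``Surface measures in infinite dimension'', arXiv:1404.3357 (2014).

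\noindent[8] {\sc Kohatsu-Higa A., Pettersson R.} ``Variance reduction methods for simulation of densities on Wiener space'', {\it SIAM J. Numer. Anal.} 40, no.~2, 431--450 (2002).

\noindent[9] {\sc Nualart D.} {\it The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

\end{document}
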